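\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\KhR}{KhR}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
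\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\mult}{mult}

\title{Cornered skein lasagna theory in all blob degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blackwell, Krushkal and Luo expressed the skein lasagna module of a union of two cornered $4$-manifolds as a tensor product over a category of tangles. We show that in characteristic zero the same tensor product determines all the higher skein lasagna modules, provided the union has connected non-empty boundary and can be built without $1$-handles. One tensors it with a universal Hopf algebra, once for each generator of the second homology. This algebra is non-zero in every even degree. As applications, we determine when the gluing formula for such manifolds holds unchanged in all degrees, and we extend known vanishing theorems to all degrees.
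\end{abstract}
\maketitle

\section{Introduction}

Morrison, Walker and Wedrich \cite{MWW2} used the $\mathfrak{gl}_N$ link homology of Khovanov and Rozansky \cite{KR} to assign groups $\cS_i^N(X,L)$, $i\geq 0$, to a smooth $4$-manifold $X$ with a framed link $L\subset\partial X$. These are the homology groups of a blob complex in the sense of Morrison and Walker \cite{MW}, and $i$ is the \emph{blob degree}. The group in degree zero is the skein lasagna module, and we call the others \emph{higher skein lasagna modules}. We fix $N\geq 2$ and a coefficient field $\kk$ of characteristic zero, omit $N$ from the notation, and write $\cS=\cS_0$.

Much is known in degree zero. There are formulas for attaching handles \cite{MN,MWW1} and vanishing theorems \cite{SZ,RW}, and the invariant detects exotic smooth structures \cite{RW}. In positive degrees one has the general properties established in \cite{MW}. The groups vanish for a ball, a $1$-handle corresponds to Hochschild homology, and there is an $A_\infty$ gluing formula along any $3$-manifold $Y$. The input of that formula includes the higher modules of $Y\times I$, which are themselves unknown. We are not aware of a calculation in positive degrees for a manifold with non-zero second homology.

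Blackwell, Krushkal and Luo \cite{BKL} developed the degree zero theory for manifolds with corners. Let $\partial X_1=(-Y_1)\cup_\Sigma Y_2$ and $\partial X_2=(-Y_2)\cup_\Sigma Y_3$, let $X=X_1\cup_{Y_2}X_2$, and let $P\subset\Sigma$ be a finite set of signed points. They associate a category of tangles $\cS(Y_i,P)$ with each $Y_i$ and a bimodule with each $4$-manifold. Their main theorem is that gluing gives an isomorphism
\begin{equation}\label{eq:BKL}
\tau\colon F_{X_1,P}\otimes_{\cS(Y_2,P)}F_{X_2,P}\xrightarrow{\ \cong\ }F_{X,P}.
\end{equation}
Replacing $\cS$ by $\cS_*=\bigoplus_i\cS_i$ in the definition of $F_{X,P}$ gives a bimodule $F^*_{X,P}$ over the same categories. Our aim is to extend \eqref{eq:BKL} to $F^*_{X,P}$.

Call a connected $4$-manifold \emph{admissible} if it has a handle decomposition without $1$-handles and its boundary is connected and non-empty. Handles of index $3$ are allowed. In Section \ref{sec:background} we define a graded vector space $\fk$, concentrated in positive blob degrees and depending only on $N$ and $\kk$. Put
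\[
\cK(X)=\Sym\bigl(H_2(X;\kk)\otimes\fk\bigr),
\]
where $\Sym$ denotes the free graded-commutative algebra. The following is our main result (Theorems \ref{thm:gluing} and \ref{thm:nonzero}).

\begin{thmA}
If $X=X_1\cup_{Y_2}X_2$ is admissible, then
\[
F^*_{X,P}\cong\bigl(F_{X_1,P}\otimes_{\cS(Y_2,P)}F_{X_2,P}\bigr)\otimes\cK(X)
\]
as $(\cS(Y_1,P),\cS(Y_3,P))$-bimodules. If $b_2(X)>0$, then $\cK(X)$ is non-zero in every even blob degree.
\end{thmA}

Nothing is assumed about $X_1$, $X_2$ or $Y_2$, the tensor product is not derived, and no higher module of any of the three is needed. Equivalently, for admissible $X$ and every link $L$,
\begin{equation}\label{eq:intro-structure}
\cS_*(X,L)\cong\cS(X,L)\otimes\cK(X).
\end{equation}
Thus the higher modules of an admissible manifold contain no information beyond $\cS(X,L)$ and $b_2(X)$. They all vanish if $b_2(X)=0$. If $b_2(X)>0$ and $\cS(X,L)\neq0$, infinitely many of them are non-zero.

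One can also ask whether \eqref{eq:BKL} holds unchanged with $F^*$ in place of $F$. It fails already for $S^2\times D^2$, viewed as two balls glued along a solid torus. The isomorphism \eqref{eq:intro-structure} is natural, and this leads to the following answer (Theorem \ref{thm:verbatim}).

\begin{thmB}
Consider the gluing map $F^*_{X_1,P}\otimes_{\cS(Y_2,P)}F^*_{X_2,P}\to F^*_{X,P}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $X_1$, $X_2$ and $X$ are admissible and $F_{X,P}\neq0$. The map is an isomorphism if and only if $H_2(X_1;\kk)\oplus H_2(X_2;\kk)\to H_2(X;\kk)$ is one.
\item Suppose that $Y_2$ is a $3$-ball and $X_2$ is admissible. The map is an isomorphism for every $X_1$.
\end{enumerate}
\end{thmB}

In Section \ref{sec:trisections} we apply these results to trisections, the motivating case in \cite{BKL}. We also show that for $N=2$ a sphere of positive self-intersection forces $\cS_*(X,L)=0$ in every blob degree, for an arbitrary $4$-manifold $X$.

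None of the three conditions in the definition of admissibility can be omitted: by Theorem \ref{thm:sharp}, formula \eqref{eq:intro-structure} fails for $S^1\times B^3$, for $S^3\times I$ and for $S^4$. Several questions remain. We do not know whether \eqref{eq:intro-structure} holds for all simply connected manifolds with connected non-empty boundary; a failure would obstruct the removal of $1$-handles. For closed manifolds without $1$-handles we obtain a spectral sequence and a vanishing criterion, but not a closed formula. We do not determine $\fk$, and we do not treat integer coefficients.

\begin{remark}
A degree zero gluing formula related to \eqref{eq:BKL} was proved by Martin, Stelow and Wattal \cite{MSW}. The theory with $1$-dimensional inputs \cite{RSWWZ,MS} is a different invariant from the one studied here. Our proofs use the $A_\infty$ gluing formula of \cite{MW}, the $2$-handle formula of \cite{MN,MWW1}, and the symmetric group actions on cables due to Grigsby, Licata and Wehrli \cite{GLW} for $N=2$ and to Gorsky and Wedrich \cite{GW} in general. For $N=2$, the exactness in Lemma \ref{lem:exact} is essentially the Kirby color of Hogancamp, Rose and Wedrich \cite{HRW}. The new ingredients are a coaction associated with each $2$-handle and the argument that passes from degree zero to all degrees.
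\end{remark}

\section{Background and definitions}\label{sec:background}

Manifolds are smooth, compact and oriented, links and surfaces are framed and oriented, and $I=[-1,1]$. Vector spaces carry the blob degree and the homological and quantum degrees of $\KhR=\KhR_N(-;\kk)$. Signs follow the Koszul rule for the sum of the first two degrees. We suppress overall shifts, and we omit the empty link from the notation. A \emph{$2$-handlebody} is a $4$-ball with $2$-handles attached.

A \emph{lasagna filling} $F$ of $(X,L)$ consists of disjoint input balls in the interior of $X$, a surface $\Sigma_F$ in their complement with boundary $L$ and links $L_i$ on the balls, and homogeneous labels $v_i\in\KhR(L_i)$. Its quantum degree is
\[
\deg_qF=\sum_i\deg_qv_i+(1-N)\chi(\Sigma_F).
\]
A filling of a ball $B$ evaluates to an element of the link homology of its boundary. The kernel $\Rel(B)$ of this evaluation is the space of \emph{local relations}. A \emph{dot} is an input ball on the surface labelled by $x\in\KhR(\text{unknot})=\kk[x]/(x^N)$, where $\deg_qx=2$.

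\begin{definition}[\cite{MW,MWW2}]
The \emph{blob complex} $\cB_*(X,L)$ is spanned in degree $i$ by the following data: $i$ balls in $X$, called blobs, any two of which are nested or have disjoint interiors; a local relation in each innermost blob; and a filling outside the innermost blobs. The boundaries of the blobs miss the input balls and are transverse to the surfaces. The differential is the signed sum of the ways to erase one blob. Its homology is $\cS_*(X,L)$.
\end{definition}

Here lasagna fillings serve as the system of fields for the disklike $4$-category of \cite{MWW2}. We use the following results from \cite[Sections 1.3, 5.2 and 7.2]{MW}.
\begin{enumerate}[label=\textup{(B\arabic*)},itemsep=3pt]
\item The blob complex takes disjoint unions to tensor products, and it has associative gluing maps. Diffeomorphisms act on it, and those isotopic rel boundary act by homotopic maps.
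\item For a ball, the evaluation $\cB_*(B^4,L)\to\KhR(L)$ is a quasi-isomorphism.
\item For a $3$-manifold $Y$ and points $P\subset\partial Y$, the complexes $\cB_*(Y\times I,-)$ form an $A_\infty$-category $\cB(Y,P)$ whose objects are the tangles with boundary $P$. If $Y\subset\partial X$, then $\cB_*(X,-)$ is a module over it, and gluing induces a quasi-isomorphism
\[
\cB_*(X_1,-)\otimes^{\mathbb L}_{\cB(Y,P)}\cB_*(X_2,-)\simeq\cB_*(X_1\cup_YX_2,-).
\]
\end{enumerate}
We use the usual homological algebra of $A_\infty$-categories, passing to equivalent dg categories when convenient. In particular, (B3) has a K\"unneth spectral sequence. The category $\cS(Y,P)$ of \cite{BKL} is $H_0\cB(Y,P)$.

\begin{definition}
If $\partial X=(-Y)\cup_\Sigma Y'$, let $F^*_{X,P}$ be the $(\cS(Y,P),\cS(Y',P))$-bimodule
\[
F^*_{X,P}(T,T')=\cS_*(X,-T\cup T'),
\]
with the actions given by attaching collars. Its part in blob degree zero is $F_{X,P}$.
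\end{definition}

An \emph{inclusion} $e\colon(X',L')\to(X,L)$ is an orientation-preserving embedding of $X'$ in the interior of $X$, together with a filling of the complement. The manifold $X'$ may be disconnected. By (B1), an inclusion induces a map $e_*$ on $\cS_*$ which depends only on its isotopy class. Removing a collar, filled by $L\times I$, induces the identity. The actions on $F^*_{X,P}$ and the gluing map of Theorem B are induced by inclusions. Embeddings that touch $\partial X$ away from the links are regarded as inclusions after removing a collar.

\begin{lemma}\label{lem:sum}
\textup{(a)} If every link in $Y$ can be isotoped into a ball, then $\cB(Y,\emptyset)$ is Morita equivalent to the algebra $\cB_*(Y\times I)$.

\textup{(b)} Gluing gives an isomorphism $\cS_*(X,L)\otimes\cS_*(X',L')\cong\cS_*(X\natural X',L\sqcup L')$.
\end{lemma}

\begin{proof}
Over a field, $\KhR$ takes split unions to tensor products and mirror images to duals. So the morphisms from $J$ to $J'$ in $\cS(B^3,\emptyset)$ are the linear maps $\KhR(J)\to\KhR(J')$; compare \cite[Section 7]{MN}. Hence a link in a ball is isomorphic to a finite sum of shifted copies of the empty link, which proves (a). For (b), apply (B3) with $Y=B^3$, and use (a) and (B2).
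\end{proof}

We now define $\fk$. Put
\[
W=S^2\times I\times I\cong S^2\times D^2,\qquad \bR=\cS_*(W).
\]
For a $3$-manifold $Q$, stacking makes $\cS_*(Q\times I)$ an algebra, and embeddings of $3$-manifolds induce algebra maps. A co-oriented sphere $S\subset Q$ determines an embedding $S^2\times I\to Q$ up to isotopy, because $\mathrm{Diff}^+(S^2)$ is connected. It therefore gives an algebra map $\iota_S\colon\bR\to\cS_*(Q\times I)$. Disjoint spheres give maps with commuting images.

Let $Q_d$ be a $3$-ball with $d$ open balls removed. Co-orient each boundary sphere away from the ball that it bounds in $\mathbb R^3$. By Lemma \ref{lem:sum}, the inner spheres give an isomorphism of algebras $\bR^{\otimes d}\cong\cS_*(Q_d\times I)$. The outer sphere then gives an algebra map $\Delta_d\colon\bR\to\bR^{\otimes d}$. Put $\epsilon=\Delta_0$ and $\Delta=\Delta_2$, and let $\alpha\colon\bR\to\bR$ be the map given by $S^2\times0\subset S^2\times I$ with its co-orientation reversed.

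\begin{lemma}\label{lem:hopf}
The algebra $\bR$ is a commutative and cocommutative Hopf algebra, with coproduct $\Delta$, counit $\epsilon$ and antipode $\alpha$.
\end{lemma}

\begin{proof}
The product is commutative because two disks in $D^2$ can be interchanged. Enclosing two of the three holes of $Q_3$ in a ball shows that $(\Delta\otimes1)\Delta=\Delta_3=(1\otimes\Delta)\Delta$. Filling one hole of $Q_2$ gives the counit axiom, and interchanging the two holes gives cocommutativity.

Finally, embed $Q_2$ in $S^2\times I$ as the complement of a ball, so that its inner spheres are $S^2\times\{\pm1\}$. They have opposite co-orientations, and the outer sphere bounds a ball. A sphere bounding a ball induces $\epsilon$ with either co-orientation, since the two embeddings $W\to B^3\times I$ are isotopic. Thus $\mult(1\otimes\alpha)\Delta=\epsilon$.
\end{proof}

Let $R=\bR_0$, and let $R^+\subset R$ be the kernel of $\epsilon$. We write $\pi$ for the projection of any graded space to blob degree zero. Put $\cK=\bR/R^+\bR$, with quotient map $p$. Commutative and cocommutative Hopf algebras form an additive category whose direct sum is $\otimes$. In it, the inclusion $R\subset\bR$ is split by $\pi$ and has cokernel $\cK$. Hence
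\begin{equation}\label{eq:split}
(\pi\otimes p)\Delta\colon\bR\xrightarrow{\ \cong\ }R\otimes\cK.
\end{equation}

\begin{definition}
Let $\fk$ be the space of primitive elements of $\cK$.
\end{definition}

Since $\cK_0=\kk$, the Milnor--Moore theorem \cite{MM} gives $\cK=\Sym(\fk)$. So an ordered basis of $H_2(X;\kk)$ identifies $\cK(X)$ with $\cK^{\otimes b_2(X)}$. An inclusion $e$ induces an algebra map $\cK(e)$ through its action on $H_2$.

\section{The higher invariants of cornered \texorpdfstring{$4$}{4}-manifolds and gluing formulas}\label{sec:gluing}

In Section \ref{sec:coaction} we construct a natural map $\cS_*(X,L)\to\cS(X,L)\otimes\cK(X)$ for $2$-handlebodies, and in Section \ref{sec:handles} we show that it is an isomorphism. The gluing formulas follow in Section \ref{sec:two}, and the applications in Section \ref{sec:trisections}.

\subsection{The coaction of a \texorpdfstring{$2$}{2}-handle}\label{sec:coaction}

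Write a $2$-handle as $h=C\times I$, where $C=D^2\times I$ and the attaching region is $S^1\times I\times I$. Remove a small open ball from the center of $C$. Call the result $C'$, and let $S$ be the new boundary sphere, co-oriented away from the removed ball. There are two embeddings $j_-,j_+\colon C\to C'$, equal to the identity near $S^1\times I$, whose images pass below and above the ball respectively.

Let $h$ be a $2$-handle of a $4$-manifold $X$, disjoint from $L$. Let $X^+$ be obtained by replacing $h$ with $C'\times I$. Each of $j_\pm$, together with a collar of $S$, identifies $X^+$ with $X\natural W$. Lemma \ref{lem:sum} gives isomorphisms
\[
\kappa_\pm\colon\cS_*(X,L)\otimes\bR\to\cS_*(X^+,L),
\]
which are linear for the action of $\bR$ in the collar of $S$.

\begin{definition}
The \emph{coaction of $h$} is the map
\[
\rho_h\colon\cS_*(X,L)\to\cS_*(X,L)\otimes\bR,\qquad \rho_h(v)=\kappa_-^{-1}\kappa_+(v\otimes1).
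\]
\end{definition}

A \emph{subhandle} of $h$ is $\delta\times I\times I$ for a disk $\delta\subset D^2$. It defines the same map as $h$, because the removed ball can be moved into it. The maps defined by disjoint handles or subhandles commute, and their composite is obtained by removing all the balls at once.

\begin{lemma}\label{lem:coaction}
\textup{(a)} The map $\rho_h$ makes $\cS_*(X,L)$ an $\bR$-comodule.

\textup{(b)} Turning $C$ upside down, by reflecting both of its factors, replaces $\rho_h$ by $(1\otimes\alpha)\rho_h$.

\textup{(c)} For $W=(B^3\cup C)\times I$ we have $\rho_h=\Delta$.
\end{lemma}

\begin{proof}
(a) Remove two balls from $C$. One can pass from the embedding below both to the embedding above both by crossing the balls one at a time, or by crossing a larger ball that contains both. The first way gives $(\rho_h\otimes1)\rho_h$ and the second gives $(1\otimes\Delta)\rho_h$. Filling in the ball makes $j_+$ and $j_-$ isotopic, so $(1\otimes\epsilon)\rho_h=\id$.

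(b) The operation interchanges $j_+$ and $j_-$ and preserves the co-orientation of $S$. So it replaces $\kappa_-^{-1}\kappa_+$, the $\bR$-linear extension of $\rho_h$, by its inverse. For a comodule, that inverse is the $\bR$-linear extension of $(1\otimes\alpha)\rho_h$.

(c) We have $B^3\cup C'\cong Q_2$. The inner spheres are $S$ and the sphere through $j_-$, and the outer sphere is the one through $j_+$.
\end{proof}

Let $X$ be a $2$-handlebody, or a disjoint union of such, with $2$-handles $h_1,\dots,h_n$ disjoint from $L$. The handles give a basis of $H_2(X)$, and we define
\[
\Psi_X=(\pi\otimes p^{\otimes n})\,\rho_{h_1}\cdots\rho_{h_n}\colon\cS_*(X,L)\to\cS(X,L)\otimes\cK(X).
\]

\begin{lemma}\label{lem:natural}
Let $e\colon(X',L')\to(X,L)$ be an inclusion of a disjoint union of $2$-handlebodies in a $2$-handlebody. Then $\Psi_Xe_*=(e_*\otimes\cK(e))\Psi_{X'}$.
\end{lemma}

\begin{proof}
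By an isotopy of $X$ rel boundary, shrink $X'$ towards small $0$-handles, which carry $L'$, and the cores of its $2$-handles $h'_j$. We can arrange that these $0$-handles and the input balls of the filling miss the cocores of the $h_i$. We can also arrange that the cores of the $h'_j$ and the surface of the filling are transverse to these cocores. Around each point where the surface of the filling meets a cocore, take a small ball that meets the surface in a disk. Regard these balls as extra components of $X'$, each carrying the class of its disk.

Replace each $h_i$ by a thin subhandle. After a further isotopy, the filling misses $h_i$, and $X'\cap h_i$ is a disjoint union of slabs $C\times I_s$, for intervals $I_s\subset I$, pushed slightly off $\partial X$. There is one slab for each intersection point. A slab is either a $2$-handle of one of the extra balls or a subhandle of some $h'_j$. In the second case it is upside down exactly when the intersection is negative.

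Now replace $C$ by $C'$ in every $h_i$ and in every slab. The result is an inclusion of the modified manifolds that commutes with $j_-$ and with $j_+$. It takes the sphere of each slab in $h_i$ to a parallel copy of the sphere of $h_i$. So $\rho_{h_1}\cdots\rho_{h_n}e_*$ is computed as follows: apply the coactions of all the slabs, apply $e_*$, and multiply together the factors of $\bR$ belonging to the same $h_i$.

Apply $p$ to every factor. By (B2), the coaction on an extra ball has values in blob degree zero. Since $p$ restricts to $\epsilon$ on $R$, these slabs drop out by the counit axiom. By Lemma \ref{lem:coaction}, the slabs in $h'_j$ together contribute $\rho_{h'_j}$, followed by an iterated coproduct and by antipodes at the negative slabs. After multiplying the factors we obtain an algebra map $\cK(X')\to\cK(X)$. On primitive elements it is given by the intersection numbers of the cores of the $h'_j$ with the cocores of the $h_i$. These form the matrix of $H_2(e)$, so the map is $\cK(e)$. Finally, $\pi$ commutes with $e_*$.
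\end{proof}

Taking $e$ to be the removal of a collar shows that $\Psi_X$ does not depend on the handle decomposition. It is defined for every $L$, since the $2$-handles can always be chosen to miss $L$.

\subsection{Gluing in \texorpdfstring{$2$}{2}-handles}\label{sec:handles}

To prove that $\Psi_X$ is an isomorphism, we replace the $0$-handle by an abstract module and argue by induction on the blob degree.

Let $Y$ be a disjoint union of $n$ copies of $S^1\times D^2$. Put $\cB=\cB(Y,\emptyset)$ and $\cA=\cS(Y,\emptyset)$. Placing two disks inside $D^2$ gives a functor $\sqcup\colon\cB\otimes\cB\to\cB$. By (B1) it makes the homology category $H_*\cB$, and its degree zero part $\cA$, braided monoidal. Every link $J$ has a dual $J^\vee$: reflect $J$ in a diameter of $D^2$ and reverse its orientation. The evaluation and coevaluation are obtained by bending $J\times I$. Let $V_i$ be the core of the $i$th solid torus, and let $x$ also denote its endomorphism given by a dot.

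A \emph{module} is a covariant linear functor from $\cA$ to bigraded vector spaces. We view it as a $\cB$-module through $\cB\to\cA$. Let $\bar\cA$ be the quotient of $\cA$ by the tensor ideal generated by the morphisms $\sigma_i^2-\id$, where $\sigma_i$ is the braiding on $V_i\sqcup V_i$. A module is \emph{symmetric} if it factors through $\bar\cA$. Symmetric modules form an abelian category, in which every object is a quotient of a \emph{free} one, that is, of a direct sum of shifted modules $\bar\cA(J,-)$.

Identify $Y$ with a neighborhood of a framed link $K\subset S^3$, and let $L$ be a link in its complement. This gives a module
\[
M_{K,L}(J)=\KhR(J\cup L).
\]
Gorsky and Wedrich \cite[Section 1.2]{GW} proved that in characteristic zero, for any link, the braid group action on the homology of a parallel cable of one component factors through the symmetric group. So $M_{K,L}$ is symmetric.

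Regard $Y$ as the attaching region of $n$ two-handles. By (B2), their blob complex is equivalent to the contravariant functor
\[
D(J)=\KhR(-J_1)\otimes\dots\otimes\KhR(-J_n),
\]
where $J_i$ is the part of $J$ in the boundary of the $i$th handle. This functor also factors through $\bar\cA$, and $D(J)\otimes D(J')\cong D(J\sqcup J')$. For a module $M$, put
\[
\bT_*(M)=H_*\bigl(D\otimes^{\mathbb L}_{\cB}M\bigr).
\]
The functors $\bT_i$ commute with direct sums and take short exact sequences to long exact sequences, and $\bT_0(M)=D\otimes_\cA M$. By (B2) and (B3), $\bT_*(M_{K,L})=\cS_*(X,L)$, where $X$ is the $2$-handlebody determined by $K$.

The embeddings that define $\kappa_\pm$ are the identity near $Y$, so they induce quasi-isomorphisms of $\cB$-modules. The definition of $\Psi_X$ therefore extends to a natural transformation
\[
\Psi_M\colon\bT_*(M)\to\bT_0(M)\otimes\cK^{\otimes n},
\]
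which equals $\Psi_X$ when $M=M_{K,L}$.

\begin{lemma}\label{lem:exact}
The functor $\bT_0$ is exact on symmetric modules.
\end{lemma}

\begin{proof}
We can treat the solid tori one at a time, so assume $n=1$. Write $M(a,b)$ for the value of $M$ on $a$ copies of $V$ and $b$ copies of $V^\vee$. Let $c_j\colon M(a,b)\to M(a+1,b+1)$ be induced by the birth of an annulus with $j$ dots. Let $\varepsilon_j$ be the value of a sphere with $j$ dots, so $\varepsilon_j=0$ for $j<N-1$ and $\varepsilon_{N-1}=\pm1$. We claim that
\begin{equation}\label{eq:twohandle}
\bT_0(M)=\bigoplus_{a,b}M(a,b)\Big/\bigl(\beta m\sim m,\ \ c_jm\sim\varepsilon_jm\bigr),
\end{equation}
where $\beta$ runs over the braids that preserve the orientations and $0\leq j<N$. Capping with cores gives a natural map from right to left. For $M=\cA(J,-)$ it is an isomorphism, by the $2$-handle formula \cite[Section 3.1]{MWW1} applied to $Y\times I$ with $J$ at one end. Both sides are right exact and commute with direct sums, so the claim follows.

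Taking duals shows that the double braidings of $V^\vee$ with $V$ and with itself are also trivial in $\bar\cA$. So for symmetric $M$ the braids act through $S_a\times S_b$, and
\[
G(M)=\bigoplus_{a,b}M(a,b)_{S_a\times S_b}
\]
is an exact functor of $M$. The $c_j$ act on it and commute with each other. By the snake lemma, the cokernel of a natural injective endomorphism of an exact functor is exact. It is therefore enough to impose the remaining relations one at a time, checking injectivity at each step.

The operator $c_{N-1}-\varepsilon_{N-1}$ is injective, as one sees from the component with the smallest $a$. For $1\leq i<N$, let $z_i$ be the sum of the operators $x^i$ on the $a$ copies of $V$. It is locally nilpotent on $G(M)$, and
\[
[z_i,c_j]=c_{i+j},\qquad\text{where $c_l=0$ for $l\geq N$.}
\]
Suppose that the relations for $c_{N-1},\dots,c_{N-i}$ have been imposed. The operator $z_i$ commutes with these, so it acts on the quotient. There $c=c_{N-1-i}$ satisfies $[z_i,c]=\pm1$. If $cv=0$ and $z_i^rv=0$ with $r\geq1$, then
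\[
0=z_i^rcv=\pm r\,z_i^{r-1}v.
\]
Descending induction on $r$ gives $v=0$, so $c$ is injective.
\end{proof}

Let $U=\bar\cA(\emptyset,-)$ and $E=\bT_*(U)$. Note that $E_0=D(\emptyset)=\kk$.

\begin{lemma}\label{lem:higher}
For symmetric $M$ there is a natural isomorphism $\bT_0(M)\otimes E\cong\bT_*(M)$.
\end{lemma}

\begin{proof}
There is a pairing $M(J)\otimes U(J')\to M(J\sqcup J')$ that sends $m\otimes f$ to $(\id_J\sqcup f)m$. Together with $\sqcup$ and the monoidal structure of $D$, it induces a map $\bT_*(M)\otimes\bT_*(U)\to\bT_*(M)$. Restricting gives a natural map
\[
\phi_M\colon\bT_0(M)\otimes E\to\bT_*(M).
\]

First let $M=\bar\cA(J,-)$, so that $\bT_0(M)=D(J)$. Let $\lambda\colon\cB\to\cB$ be the functor $J\sqcup-$. Since $J$ has a dual in $H_*\cB$, composing with the evaluation gives a quasi-isomorphism of modules
\[
\cB(-,J^\vee\sqcup J')\to\cB(\lambda(-),J')
\]
for every object $J'$. So the derived extension of scalars of $U$ along $\lambda$ satisfies
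\[
(\lambda_!U)(J')=\cB(\lambda(-),J')\otimes^{\mathbb L}_\cB U\simeq U(J^\vee\sqcup J')\cong\bar\cA(J,J').
\]
In other words, the map $\lambda_!U\to M$ adjoint to $f\mapsto\id_J\sqcup f$ is a quasi-isomorphism. Hence
\[
D(J)\otimes\bigl(D\otimes^{\mathbb L}_\cB U\bigr)\cong\lambda^*D\otimes^{\mathbb L}_\cB U\simeq D\otimes^{\mathbb L}_\cB\lambda_!U\simeq D\otimes^{\mathbb L}_\cB M.
\]
This composite is induced by $\lambda$ and the two pairings, so on homology it is $\phi_M$. Thus $\phi_M$ is an isomorphism for all free $M$.

We now use induction on the blob degree $i$. In degree zero, $\phi_M$ is the identity. Suppose that $\phi$ is an isomorphism in degree $i-1$ for all symmetric modules. Then $\bT_{i-1}$ is exact on them, by Lemma \ref{lem:exact}. So the connecting maps from $\bT_i$ to $\bT_{i-1}$ vanish, and $\bT_i$ is right exact. The functor $\bT_0\otimes E_i$ is right exact as well, and $\phi$ is an isomorphism between the two on free modules. Taking a free presentation of $M$ completes the induction.
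\end{proof}

\begin{lemma}\label{lem:iso}
The map $\Psi_M$ is an isomorphism for every symmetric module $M$. In particular, $\Psi_X$ is an isomorphism for every $2$-handlebody $X$.
\end{lemma}

\begin{proof}
Let $Z(J)=D(J)^*=\bigotimes_i\KhR(J_i)$. This is the module of $n$ balls, each containing one of the solid tori as a $0$-framed unknot. Attaching the handles gives $n$ copies of $W$, so $\bT_*(Z)=\bR^{\otimes n}$. By Lemma \ref{lem:coaction}(c) and \eqref{eq:split}, $\Psi_Z$ is an isomorphism. Hence so is $\Psi_{Z\otimes A}$ for every bigraded vector space $A$.

For any $M$, the maps $D(J)\otimes M(J)\to\bT_0(M)$ are adjoint to a module map
\[
\eta_M\colon M\to Z\otimes\bT_0(M).
\]
The map $\bT_0(\eta_M)$ is injective, because the evaluation $\bT_0(Z)\to\kk$ provides a left inverse. Apply the same construction to the cokernel of $\eta_M$. We obtain a complex of symmetric modules
\[
0\to M\to Z\otimes A\to Z\otimes A'
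\]
which becomes exact after applying $\bT_0$, by Lemma \ref{lem:exact}. By Lemma \ref{lem:higher}, it also becomes exact after applying $\bT_*$. The five lemma now shows that $\Psi_M$ is an isomorphism.
\end{proof}

\subsection{Gluing two pieces}\label{sec:two}

We next allow $3$-handles.

\begin{lemma}\label{lem:retract}
Let $X$ be admissible and $L\subset\partial X$. There are a $2$-handlebody $X'$ and inclusions
\[
(X,L)\xrightarrow{\ s\ }(X',L')\xrightarrow{\ r\ }(X,L)
\]
whose composite is the removal of a collar. Given a $3$-ball in $\partial X$, both inclusions can be taken to be products over it.
\end{lemma}

\begin{proof}
Choose a handle decomposition without $1$-handles, and let $X'$ be the union of the $0$-handle and the $2$-handles. Its complement is a neighborhood of $\partial X\cup\Gamma$, where $\Gamma$ is the graph dual to the handles of index at least $3$. Since $X$ is simply connected and $\partial X$ is connected and non-empty, $\Gamma$ is homotopic rel $\partial X$ into a collar. In dimension four, general position turns this homotopy into an isotopy.

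The union of $L$ and the given ball has a $1$-dimensional spine. So we can also move $\Gamma$ off the product of this union with the collar direction. Now $X'$ contains the complement of the collar in its interior. This gives the embeddings $s$ and $r$, and we use $L\times I$ for both fillings.
\end{proof}

\begin{theorem}\label{thm:structure}
For admissible $X$ there is an isomorphism
\[
\Psi_X\colon\cS_*(X,L)\xrightarrow{\ \cong\ }\cS(X,L)\otimes\cK(X)
\]
of graded vector spaces. It is natural for inclusions of disjoint unions of admissible manifolds in admissible manifolds.
\end{theorem}

\begin{proof}
For an inclusion $e$, write $e_\sharp=e_*\otimes\cK(e)$. With $r$ and $s$ as in Lemma \ref{lem:retract}, put $\Psi_X=r_\sharp\Psi_{X'}s_*$. By Lemmas \ref{lem:natural} and \ref{lem:iso}, $\Psi_{X'}$ is an isomorphism that intertwines the idempotents $(sr)_*$ and $(sr)_\sharp$. It therefore identifies their images, and so $\Psi_X$ is an isomorphism.

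Given $e\colon X_a\to X_b$, apply Lemma \ref{lem:natural} to $s_b\,e\,r_a$, taking $r_a$ and $s_a$ componentwise. This gives $e_\sharp\Psi_{X_a}=\Psi_{X_b}e_*$.
\end{proof}

We return to the cornered manifolds $X=X_1\cup_{Y_2}X_2$ of the introduction.

\begin{theorem}\label{thm:gluing}
If $X$ is admissible, then
\[
F^*_{X,P}\cong\bigl(F_{X_1,P}\otimes_{\cS(Y_2,P)}F_{X_2,P}\bigr)\otimes\cK(X)
\]
as $(\cS(Y_1,P),\cS(Y_3,P))$-bimodules.
\end{theorem}

\begin{proof}
Morphisms of the two categories act through inclusions of $X$ in itself that induce the identity on $H_2(X)$. So Theorem \ref{thm:structure} gives an isomorphism of bimodules $F^*_{X,P}\cong F_{X,P}\otimes\cK(X)$. Compose it with $\tau^{-1}\otimes1$, where $\tau$ is the isomorphism \eqref{eq:BKL}.
\end{proof}

\begin{theorem}\label{thm:verbatim}
Let $\tau^*\colon F^*_{X_1,P}\otimes_{\cS(Y_2,P)}F^*_{X_2,P}\to F^*_{X,P}$ be the gluing map.
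\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $X_1$, $X_2$ and $X$ are admissible and $F_{X,P}\neq0$. Then $\tau^*$ is an isomorphism if and only if $j\colon H_2(X_1;\kk)\oplus H_2(X_2;\kk)\to H_2(X;\kk)$ is one.
\item If $Y_2$ is a $3$-ball and $X_2$ is admissible, then $\tau^*$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The gluing map is induced by inclusions $X_1\sqcup X_2\to X$. By Theorem \ref{thm:structure} it is identified with $\tau\otimes\Sym(j\otimes\id_\fk)$. The map $\tau$ is an isomorphism between non-zero bimodules, and $\fk\neq0$ by Theorem \ref{thm:nonzero} below. The claim follows.

(b) By (B2), $\cB(Y_2,P)$ is equivalent to the ordinary category $\cC=\cS(Y_2,P)$. The K\"unneth spectral sequence of (B3) starts from $\Tor^{\cC}(F^*_{X_1,P},F^*_{X_2,P})$, and its edge map is $\tau^*$. So it suffices to show that $F^*_{X_2,P}(-,T)$ is flat over $\cC$ for each tangle $T\subset Y_3$. By Theorem \ref{thm:structure} we may replace $F^*$ by $F$. A retract of a flat module is flat, so by Lemma \ref{lem:retract} we may assume that $X_2$ is a $2$-handlebody. Choose its $2$-handles to miss $Y_2\cup T$.

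For a $\cC$-module $G$ of the opposite variance, we then have
\[
G\otimes_\cC F_{X_2,P}(-,T)=\bT_0(M_G),\qquad M_G(J)=G\otimes_\cC F_{B^4,P}(-,T\cup J).
\]
Here $T\cup J$ is a tangle in the ball $S^3\setminus Y_2$, so the $\cC$-module $F_{B^4,P}(-,T\cup J)$ is representable. Hence $M_G$ is an exact functor of $G$. It is symmetric, being a quotient of a sum of modules $M_{K,L}$. Lemma \ref{lem:exact} completes the proof.
\end{proof}

\subsection{Application to trisections and vanishing}\label{sec:trisections}

Let $X=X_1\cup X_2\cup X_3$ be a $(g;0,k_2,k_3)$-trisection of a closed $4$-manifold \cite{GK}. Thus $X_1$ is a ball, $X_i\cong\natural^{k_i}(S^1\times B^3)$ for $i=2,3$, and $H=X_1\cap X_2$ is a handlebody of genus $g$. The union $X_1\cup X_2$ is a $2$-handlebody. So the complement $X^\circ$ of an open ball in $X$ is admissible, and $b_2(X)=g-k_2-k_3$. Consider the single tensor product
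\[
\mathbb V=\bigl(F_{X_1,\emptyset}\otimes_{\cS(H,\emptyset)}F_{X_2,\emptyset}\bigr)(\emptyset,\emptyset),
\]
which involves no marked points on the central surface.

\begin{corollary}
For such a trisection, $\cS(X)\cong\mathbb V\otimes_{R^{\otimes k_3}}\kk$ and
\[
\cS_*(X^\circ)\cong\cS(X)\otimes\cK^{\otimes(g-k_2-k_3)}.
\]
There is a spectral sequence from $\Tor^{\cS_*(S^3\times I)}(\cS_*(X^\circ),\kk)$ to $\cS_*(X)$. In particular, $\cS_*(X)=0$ if and only if $\cS(X)=0$.
\end{corollary}

\begin{proof}
The sector $X_3$ is a neighborhood of a graph in a simply connected manifold, so it can be isotoped into a ball. Hence $X_1\cup X_2$ is the boundary sum of $X^\circ$ and $k_3$ copies of $W$. By \eqref{eq:BKL} and Lemma \ref{lem:sum}(b), $\mathbb V\cong\cS(X^\circ)\otimes R^{\otimes k_3}$. Moreover $\cS(X^\circ)=\cS(X)$ by \cite[Proposition 1.6]{MN}. This proves the first formula, and Theorem \ref{thm:structure} gives the second. The spectral sequence comes from (B3) and Lemma \ref{lem:sum}(a), applied to $X=X^\circ\cup_{S^3}B^4$.
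\end{proof}

\begin{corollary}
Let $X$ be any $4$-manifold whose interior contains an admissible $X_0$ with $\cS(X_0,J)=0$ for all links $J$. Then $\cS_*(X,L)=0$ for all $L$. For $N=2$, this holds whenever $X$ contains an embedded sphere of positive self-intersection.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:structure}, the module $\cB_*(X_0,-)$ is acyclic. By (B3), so is $\cB_*(X,L)$. For $N=2$, a disk bundle over $S^2$ with positive Euler number satisfies the hypothesis on $X_0$, by \cite[Theorem 1.4]{RW}.
\end{proof}

For example, when $N=2$ the invariants of $\mathbb{CP}^2$ and $S^2\times S^2$ vanish in every blob degree.

\section{The universal factor}\label{sec:factor}

In this section we show that $\fk\neq0$ and that the hypotheses of Theorem \ref{thm:structure} are needed. The arguments do not use Section \ref{sec:gluing}. The blob complex is defined over $\mathbb Q$ and its homology commutes with extension of scalars, so we may take $\kk=\mathbb R$.

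To detect classes in positive blob degree, we record where the quantum degree of a filling is located. This imitates the cap product with a grading derivation in Hochschild homology. Fix a Riemannian metric on $X$ and a point in each embedded ball. For a filling $F$, define a signed measure $m_F$ on $X$ as the sum of two terms. The first has mass $\deg_qv_i$ at the chosen point of the $i$th input ball. The second is $(1-N)/2\pi$ times the Gauss--Bonnet measure of $\Sigma_F$, which consists of the Gaussian curvature of the surface and the geodesic curvature of its boundary. Then $m_F(X)=\deg_qF$. If $F$ and $F'$ agree outside a blob $B$, then $m_F-m_{F'}$ is supported in $B$.

Let $u=\sum_ja_jF_j$ be a combination of fillings that agree outside $B$ and restrict to an element of $\Rel(B)$. For a smooth function $f$ on a ball containing $B$, put
\[
\langle f,u\rangle=\sum_ja_j\Bigl(\int f\,dm_{F_j}\Bigr)[F_j]\in\cS(X,L).
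\]
Since $\sum_ja_j[F_j]=0$, a term of the integral that is independent of $j$ contributes nothing. This has three consequences.
\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item The value $\langle f,u\rangle$ depends only on $f|_B$.
\item It vanishes if $f$ is constant, because $\Rel(B)$ is graded by $\deg_q$.
\item It vanishes if $u=\sum a_ja'_lF_{jl}$ is a product of local relations in two blobs with disjoint interiors. Indeed, the integrals then have the form $t_j+t'_l$.
\end{enumerate}

\begin{lemma}\label{lem:cocycle}
Let $\omega$ be a closed $d$-form on $X$, with $d\in\{1,2\}$. There is a linear map $\mu\colon\cS_d(X,L)\to\cS(X,L)$ with the following property. Let $F$ be a filling, and let $A$ be a smooth circle \textup{(}for $d=1$\textup{)} or sphere \textup{(}for $d=2$\textup{)} in its surface. Let $F^\bullet$ be $F$ with an extra dot on $A$. Then there is a class $\zeta\in\cS_d(X,L)$, of the same homological degree as $F$, with
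\[
\mu(\zeta)=2\Bigl(\int_A\omega\Bigr)[F^\bullet].
\]
\end{lemma}

\begin{proof}
Choose a primitive $\beta_B$ of $\omega$ on each ball $B$. For $d=1$, define $\mu(B,u)=\langle\beta_B,u\rangle$. This vanishes on the boundary of a nested pair of blobs by (i) and (ii), and on the boundary of a disjoint pair by (iii).

For $d=2$, choose a function $f_{BB'}$ on $B$ with $df_{BB'}=\beta_{B'}-\beta_B$ for each pair $B\subset B'$. Define $\mu(B\subset B',u)=\langle f_{BB'},u\rangle$, and let $\mu$ be zero on disjoint pairs. On the boundary of a nested triple $B\subset B'\subset B''$, its value is
\[
\langle f_{B'B''}-f_{BB''}+f_{BB'},u\rangle.
\]
The function here is constant on $B$, so the value is zero. Every other triple has at least two innermost blobs, and $\mu$ vanishes on each of its faces, by definition or by (iii). In both cases $\mu$ therefore descends to homology.

Triangulate $A$, and put a small input ball at each vertex, with the vertex as its chosen point. Let $F_v$ be the filling with label $x$ at the vertex $v$ and label $1$ at the other vertices. For an edge $e$ from $v$ to $w$, let $B_e$ be a thin ball around $e$ containing these two input balls. Then $u_e=F_w-F_v$ is a local relation in $B_e$, and
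\[
\langle f,u_e\rangle=2\bigl(f(w)-f(v)\bigr)[F^\bullet].
\]
For $d=1$, the chain $\zeta=\sum_e(B_e,u_e)$ is a cycle, and $\mu(\zeta)$ has the stated value.

For $d=2$, choose for each triangle $t$ a thin ball $B_t$ around $t$ that contains the balls of its edges. Put
\[
\zeta=\sum_{e\subset t}[t:e]\,(B_e\subset B_t,u_e),
\]
where $[t:e]$ is the incidence number. This is a cycle, because $\sum_e[t:e]u_e=0$ for each $t$ and $\sum_t[t:e]=0$ for each $e$. By Stokes' theorem,
\[
\mu(\zeta)=2\sum_{e\subset t}[t:e]\int_e(\beta_{B_t}-\beta_{B_e})\,[F^\bullet]=2\Bigl(\int_A\omega\Bigr)[F^\bullet].\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:nonzero}
The space $\fk$ has a non-zero element of blob degree $2$ and homological degree $0$. Hence $\cK_{2i}\neq0$ for all $i\geq0$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:cocycle} to $W=S^2\times D^2$. Let $\omega$ be the pullback of an area form on $S^2$, and let $F$ be the sphere $A=S^2\times0$ with $N-2$ dots. Then $\epsilon[F^\bullet]=\pm1$, so the functional $\epsilon\mu\colon\bR_2\to\kk$ is non-zero on $\zeta$.

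A product of two elements of $\bR_1$ is represented by disjoint pairs of blobs, so $\epsilon\mu$ vanishes on it. A product of an element of $\bR_2$ with $r\in R$ is represented by a chain with all its blobs in one half of $W$ and a representative of $r$ in the other half. The value of $\epsilon\mu$ on it is a multiple of $\epsilon(r)$. So $\epsilon\mu$ also vanishes on $R^+\bR_2$, and it descends to $\cK_2/(\cK_1)^2\cong\fk_2$.

Thus $\zeta$ has non-zero image in $\fk_2$. This element is even, so all its powers in $\Sym(\fk)$ are non-zero.
\end{proof}

The three manifolds below have $H_2=0$. Formula \eqref{eq:intro-structure} would therefore predict that their higher modules vanish.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $L\subset\partial(S^1\times B^3)$ consists of two oppositely oriented longitudes, then $\cS_1(S^1\times B^3,L)\neq0$.
\item $\cS_1(S^3\times I)\cong\kk^N$.
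\item $\cS_1(S^4)=0$ and $\cS_2(S^4)\cong\kk^N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $F$ be the annulus $S^1\times(\text{diameter})$, with core $A$, and let $\omega$ be the angular form. Attaching a $2$-handle along a third longitude turns $S^1\times B^3$ into $B^4$. It takes $[F^\bullet]$ to the class of a standard dotted annulus in the homology of the two-component unlink. Up to signs this class is $\sum_ix^{i+1}\otimes x^{N-1-i}$, which is non-zero since $N\geq2$. Now apply Lemma \ref{lem:cocycle}.

(b) The manifold $S^3\times I$ is the union of two balls along $S^2\times I$. By (B2), (B3) and Lemma \ref{lem:sum}(a),
\[
\cB_*(S^3\times I)\simeq\kk\otimes^{\mathbb L}_{\cB_*(W)}\kk.
\]
The K\"unneth spectral sequence gives $\cS_0(S^3\times I)=\kk$ and $\cS_1(S^3\times I)=R^+/(R^+)^2$. By \cite[Theorem 1.2]{MN}, $R=\kk[A_0^{\pm1},A_1,\dots,A_{N-1}]$, where the variables are dotted copies of the sphere. So $R^+/(R^+)^2$ has dimension $N$.

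(c) In the same way, $\cB_*(S^4)\simeq\kk\otimes^{\mathbb L}_{\cB_*(S^3\times I)}\kk$. The algebra $\cS_*(S^3\times I)$ is connected. So the spectral sequence gives $\cS_1(S^4)=0$ and $\cS_2(S^4)\cong\cS_1(S^3\times I)$.
\end{proof}

\end{document}
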